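\documentclass[12pt,a4paper]{amsart}
\usepackage[height=715pt,width=420pt,centering]{geometry}
\usepackage{mathtools}
\usepackage{amssymb}
\usepackage[plainpages=false,colorlinks=false]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\GU}{GU}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PSU}{PSU}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\PSp}{PSp}
\DeclareMathOperator{\Sz}{Sz}
\newcommand\class{\mathcal{K}}
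\newcommand\F{\mathbb{F}}
\newcommand\abs[1]{\lvert #1 \rvert}
\newcommand\angles[1]{\langle #1 \rangle}

\title{Square Class Sizes, Weakly Transposable Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Andrus, Heged\H us and Okuyama proved that a finite group is nilpotent if its character table, transposed and rescaled, is again a character table.
The class sizes of such a group are squares.
We prove that this last property alone makes a finite group solvable.
It follows that two numbers from each row of the transposed table, the degree and the index of the kernel, already force nilpotency, and we determine exactly the groups which satisfy the resulting condition.
\end{abstract}

\maketitle

\section{Introduction}

All groups in this paper are finite.
The order of a group is the sum of its conjugacy class sizes, and also the sum of the squares of its irreducible character degrees.
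A duality which exchanges classes and characters should therefore turn a class $\class$ into a character of degree $\sqrt{\abs{\class}}$.

Andrus, Heged\H us and Okuyama~\cite{AHO} made this precise.
They call $G$ \emph{transposable} if the matrix with entries
\begin{equation}\label{eq:table}
  \sqrt{\abs{\class}}\,\frac{\chi(x)}{\chi(1)}\qquad(x\in\class),
\end{equation}
whose rows are indexed by the classes $\class$ of $G$ and whose columns by $\chi\in\Irr(G)$, is the character table of a group $G^T$.
(Their definition allows other scalings, but by~\cite[Proposition~2.1]{AHO} only this one can occur.)
Their main theorem is the following.

\begin{theorem}[{\cite[Corollary~4.5]{AHO}}]\label{thm:AHO}
Transposable groups are nilpotent.
\end{theorem}

Its proof uses the entire matrix~\eqref{eq:table} and the block theory of both groups.
In this paper we ask how much of the matrix is needed.
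The first column says only that the class sizes of $G$ are squares, and the authors of~\cite{AHO} point out how little is known about this property.
We show that it has a strong consequence.

\begin{theorem}\label{thm:solvable}
A group in which every conjugacy class size is a square is solvable.
More precisely, every non-solvable group $G$ has a real element $x$ of odd order such that some odd prime, not dividing the order of $x$, divides $\abs{x^G}$ to an odd power.
\end{theorem}

Such a group need not be nilpotent.
To reach nilpotency we keep one more number from each row.

\begin{definition}
A group $G$ is \emph{weakly transposable} if for every conjugacy class $\class$ of $G$ there is a group of order $\abs{\angles{\class}}$ with an irreducible character of degree $\sqrt{\abs{\class}}$.
\end{definition}

\begin{remark}
The auxiliary group may vary with $\class$, and no character value other than the degree is prescribed.
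Every transposable group is weakly transposable (Proposition~\ref{prop:weak}), and the converse is false.
\end{remark}

\begin{theorem}\label{thm:nilpotent}
A group is weakly transposable if and only if it is nilpotent and all its class sizes are squares.
\end{theorem}

This contains Theorem~\ref{thm:AHO}.
We also show that the necessary conditions recorded in~\cite[Corollary~2.2]{AHO}, square class sizes and integrality of the entries~\eqref{eq:table}, imply nilpotency by themselves.
Unlike Theorem~\ref{thm:AHO}, our results depend on the classification of the finite simple groups.

One would like to dispense with the orders $\abs{\angles{\class}}$ and assume only the \emph{B-condition}, that the class sizes of $G$ are the squares of its character degrees, counted with multiplicity.
We prove that such a group is solvable, and that it is nilpotent in several cases.
We have not been able to decide whether it is always nilpotent.

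The last section contains examples which show that the conclusions of our two theorems cannot be strengthened in the obvious ways.

The duality and the B-condition go back to Bannai~\cite{Bannai}.
Nilpotent examples were constructed by Hanaki~\cite{Hanaki} and by Hanaki and Okuyama~\cite{HO}; see also the thesis of Andrus~\cite{Andrus}.
The degree and the index of the kernel of a character also appear together in the nilpotency criterion of Gagola and Lewis~\cite{GL}.
The results closest to Theorem~\ref{thm:solvable} that we know are those of Chillag and Herzog~\cite{ChH}, who treat the opposite case of square-free class sizes, and of Tong-Viet~\cite{TV}, who proves that $G$ is solvable if the class size of every real element of odd prime power order is a power of $2$ or is not divisible by $4$.
The survey~\cite{CC} describes many other conditions on class sizes.

\section{Basic Results}

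We write $n_r$ for the largest power of the prime $r$ dividing $n$.
An element is \emph{real} if it is conjugate to its inverse.
The hypercenter of $G$ is $Z_\infty(G)$, and $\gamma_\infty(G)$ is the last term of the lower central series.

Our first observation is a special case of the correspondence in~\cite[Proposition~3.4]{AHO}.

\begin{proposition}\label{prop:weak}
A transposable group is weakly transposable.
\end{proposition}
\begin{proof}
Let $\varphi\in\Irr(G^T)$ be the row of~\eqref{eq:table} indexed by $\class$, so that $\varphi(1)=\sqrt{\abs{\class}}$.
By the orthogonality relations $\abs{G^T}=\abs{G}$, and the class of $G^T$ indexed by $\chi$ has size $\chi(1)^2$.
This class lies in $\ker\varphi$ exactly when $\class\subseteq\ker\chi$.
Hence $\abs{\ker\varphi}=\abs{G:\angles{\class}}$, and $G^T/\ker\varphi$ is a group of the required kind.
\end{proof}

For solvable groups nilpotency is easy to detect.

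\begin{lemma}\label{lem:hypercenter}
Let $G$ be solvable.
Suppose that for every prime $p$, every class of $G$ contained in $O_p(G)$ has $p$-power size.
Then $G$ is nilpotent.
\end{lemma}
\begin{proof}
Let $M/M_0$ be a chief factor of $G$ with $M\le O_p(G)$.
A Sylow $p$-subgroup of $G$ fixes some $vM_0\ne M_0$ in $M/M_0$.
The number of conjugates of $vM_0$ is then prime to $p$, and it divides $\abs{v^G}$, so it is $1$.
Thus $M/M_0$ is central, and it follows that the Fitting subgroup lies in $Z_\infty(G)$.
If $Z_\infty(G)<G$, take a minimal normal subgroup $L/Z_\infty(G)$ of $G/Z_\infty(G)$.
It is abelian, so $L$ is nilpotent, a contradiction.
\end{proof}

We shall need a supply of non-squares.

\begin{lemma}\label{lem:arith}
Let $Q\ge2$ be an integer and $\epsilon=\pm1$.
\begin{enumerate}
\item The number $Q^2+\epsilon Q+1$ is odd and is not a square.
It is divisible by $3$ if and only if $Q\equiv\epsilon\pmod 3$.
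If $r\neq3$ is a prime dividing it, then $\epsilon Q$ has order $3$ modulo $r$, and so $r\ge7$.
\item If $Q$ is an odd square, then the odd part of $Q^2-1$ is not a square.
\end{enumerate}
\end{lemma}
\begin{proof}
The number in (1) lies strictly between $Q^2$ and $(Q+\epsilon)^2$, and the other claims are clear.
If (2) failed then, $Q^2-1$ not being a square, $(Q-1)\cdot\frac{Q+1}2$ would be a square.
The two factors are coprime because $Q\equiv1\pmod 4$.
So $Q-1$ and $Q$ would both be squares, which is impossible.
\end{proof}

We also use the standard fact that if $b$ has order $e$ modulo an odd prime $r$, then $(b^i-1)_r=(b^e-1)_r\,(i/e)_r$ when $e\mid i$, and $(b^i-1)_r=1$ otherwise.

\section{Class Sizes and Normal Subgroups}

A class of a quotient group has size dividing that of a class above it, but a divisor of a square need not be a square.
In this section we isolate a part of the hypothesis which does pass to quotients by solvable normal subgroups, and so reduce Theorem~\ref{thm:solvable} to simple groups.

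\begin{definition}
A \emph{witness} in $G$ is a pair $(x,r)$, where $r$ is an odd prime and $x$ is a real element of $G$ of odd order prime to $r$, such that $\abs{x^G}_r$ is not a square.
A witness $(x,r)$ in a nonabelian simple group $S$ is \emph{stable} if the class $x^S$ is fixed by a Sylow $r$-subgroup of $\Aut(S)$.
\end{definition}

It is known that real elements of odd order lift to real elements (see~\cite{GNT}).
We need a lift which also keeps the parity of the exponent of $r$ in the class size.

\begin{proposition}\label{prop:lift}
Let $V$ be an abelian minimal normal subgroup of $G$.
If $G/V$ has a witness, then so does $G$.
\end{proposition}
\begin{proof}
Let $V$ be an elementary abelian $\ell$-group, and let $(X,r)$ be a witness in $G/V$, where we regard $X$ as a coset of $V$.
Put $C/V=C_{G/V}(X)$.
Every $x\in X$ satisfies
\[ \abs{x^G}=\abs{X^{G/V}}\,\abs{x^C}. \]
So it is enough to find a real $x\in X$, of odd order prime to $r$, for which $\abs{x^C}_r$ is a square.

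Suppose first that $\ell$ does not divide the order of $X$.
By the Schur--Zassenhaus theorem the $\ell'$-elements of $X$ form a single $V$-class.
Let $x$ be one of them; it has the same order as $X$.
If $gV$ inverts $X$, then $(x^g)^{-1}$ belongs to the same $V$-class, so $x$ is real.
Moreover $\abs{x^C}=\abs{V:C_V(x)}$, which is prime to $r$ unless $\ell=r$.
In that case $x$ acts semisimply on $V$.
Its eigenvalues are closed under inversion, with multiplicities, since $x$ is real, and $-1$ is not among them since $x$ has odd order.
Thus $C_V(x)$ has even codimension, and $\abs{x^C}$ is a square.

Now suppose that $\ell$ divides the order of $X$.
Then $\ell$ is odd, $\ell\ne r$, and every element of $X$ has odd order prime to $r$.
Let $E/V$ consist of the elements which centralize or invert $X$, so that $\abs{E:C}=2$.
The group $E$ acts on the set $X$ by
\[ y\mapsto y^g\quad(g\in C),\qquad y\mapsto (y^g)^{-1}\quad(g\in E\setminus C). \]
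As $V$ is abelian, these are affine transformations of $X$, viewed as an affine space over $\F_\ell$.
Let $D$ be a Sylow $r$-subgroup of $C$.
By the Frattini argument there is a $2$-element $t\in N_E(D)\setminus C$.
The group $D\angles{t}$ has order prime to $\ell$, so it fixes a point $x\in X$, namely the barycenter of any orbit.
Then $t$ inverts $x$ and $D$ centralizes $x$, so $x$ is real and $\abs{x^C}_r=1$.
\end{proof}

\begin{proposition}\label{prop:socle}
Let $N$ be a nonabelian minimal normal subgroup of $G$, and let $S$ be a simple direct factor of $N$.
If $S$ has a stable witness, then $G$ has a witness.
\end{proposition}
\begin{proof}
Let $(x,r)$ be a stable witness in $S$ and $R$ a Sylow $r$-subgroup of $G$.
After replacing $x$ by an image under $\Aut(S)$, we may assume that $N_R(S)$ fixes $x^S$.
Let $g_1,\dots,g_m$ be a right transversal for $N_R(S)$ in $R$, and put
\[ z=x^{g_1}\cdots x^{g_m}. \]
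The factors lie in distinct simple factors of $N$, so $z$ is real and has the same order as $x$.
The class $z^N$ is fixed by $R$, whence
\[ \abs{z^G}_r=\abs{z^N}_r=\abs{x^S}_r^{\,m}. \]
This is not a square, because $m$ is a power of the odd prime $r$.
\end{proof}

\section{Witnesses in Simple Groups}

The aim of this section is to show that every nonabelian simple group has a stable witness.
We refer to~\cite{GLS} for the orders and automorphisms of the simple groups, and to~\cite{Wall} and~\cite{LS} for centralizers in groups of Lie type.

\begin{lemma}\label{lem:alt}
The alternating groups $A_n$ with $n\ge5$, the sporadic groups and the Tits group have stable witnesses.
\end{lemma}
\begin{proof}
Here $\Out(S)$ is a $2$-group, so every witness is stable.
For $A_n$ choose a prime $r\ge5$ with $n/2<r\le n$, and let $x$ be a product of $m=\lfloor n/3\rfloor$ disjoint $3$-cycles.
Its centralizer in $S_n$ has order $3^m\,m!\,(n-3m)!$ and contains an odd permutation.
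Thus $x$ is real in $A_n$ and $\abs{x^S}_r=r$.

In the other cases let $r$ be the largest prime dividing $\abs{S}$.
By~\cite{Atlas} a Sylow $r$-subgroup has order $r$ and is self-centralizing, and the class $3A$ is real.
Take $x$ in this class.
\end{proof}

From now on $S$ is of Lie type over $\F_q$, where $q=p^f$, and is not the Tits group.
We fix the following notation.
\begin{itemize}
\item $\eta=\pm1$ satisfies $q\equiv\eta\pmod3$, and $\eta=1$ if $p=3$.
\item $y_0$ is an element of order $3$ in $\SL_2(p)$.
It is real in $\GL_2(p)$, and also in $\SL_2(p)$ if $p\ne3$.
\item Once $r$ has been chosen, $q_1=p^{f/f_r}$.
Thus $q$ is an odd power of $q_1$.
\end{itemize}
Suppose that $r\ge5$ does not divide the order of the group of outer diagonal automorphisms.
Then a Sylow $r$-subgroup of $\Out(S)$ is generated by the image of a field automorphism which centralizes the group of the same type over $\F_{q_1}$.
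So a witness $(x,r)$ is stable if $x$ is defined over $\F_{q_1}$.
Unless another reason is given, this is why the witnesses below are stable.

\subsection{Small Symplectic Groups}

\begin{lemma}\label{lem:small}
The simple groups $\PSL_2(q)$ and $\PSp_4(q)$ have stable witnesses.
\end{lemma}
\begin{proof}
Write $S=\PSp_n(q)$ with $n\in\{2,4\}$.

Suppose that $q$ is an odd square.
There are two classes of transvections, each of size $(q^n-1)/2$.
They are real because $-1$ is a square in $\F_q$, and each is fixed by every automorphism of odd order.
Lemma~\ref{lem:arith}(2) with $Q=q^{n/2}$ provides the prime $r$.

Suppose next that $p\ne3$ and $q$ is not an odd square.
Let $x$ act as $y_0$ on a hyperbolic plane and trivially on its complement.
Then $x$ is real, and $\abs{x^S}$ is $q(q+\eta)$ or $q^3(q+\eta)(q^2+1)$, according as $n=2$ or $n=4$.
If $p\ge5$ then $f$ is odd, and we take $r=p$.
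If $p=2$ then $q\ge4$, and $q+\eta$ is prime to $6$ and to $q^2+1$.
It is not a square, since it exceeds a square by one when $f$ is even and is $3$ modulo $4$ when $f$ is odd.
Take $r$ with $(q+\eta)_r$ not a square.

Finally let $q=3^f$ with $f$ odd.
If $n=4$, then $(q^2+1)/2$ is odd and is $2$ modulo $3$, so there is $r\ge5$ with $(q^2+1)_r$ not a square.
Let $x$ be the element $y_0$ of the Levi subgroup $\GL_2(3)$ of $\Sp_4(3)$.
It is real and has two Jordan blocks of size $2$.
The reductive part of its centralizer is a two-dimensional orthogonal group, so $\abs{x^S}_r=(q^2+1)_r$.

If $n=2$, then $f\ge3$ and $(q+1)/4$ is odd.
It is not a square, since $q=(2m-1)(2m+1)$ forces $m=1$.
So there is $r\ge5$ with $(q+1)_r$ not a square.
As $q_1\equiv q\equiv-1\pmod r$, we have $q_1>3$.
An element $x\in\PSL_2(q_1)$ of order $(q_1-1)/2$ is real, has odd order prime to $r$, and has $\abs{x^S}=q(q+1)$.
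\end{proof}

\subsection{The Other Classical Groups}

Let $V$ be the natural module of $S$ and $n=\dim V$.
We may assume that $n\ge3$ in the linear and unitary cases, $n\ge6$ in the symplectic case, and $n\ge7$ in the orthogonal case, with $q$ odd if $n$ is odd.
We write $\GL^\epsilon$ for $\GL$ or $\GU$ according as $\epsilon=1$ or $\epsilon=-1$.
For a nondegenerate subspace $W$, let $I(W)$ be its full isometry group, and let $\Omega(W)$ be the corresponding group $\SL$, $\SU$, $\Sp$ or $\Omega$.
In the linear case ``nondegenerate'' is vacuous and ``orthogonal sum'' means direct sum.
The form on $V$, and all subspaces chosen below, are taken to be defined over $\F_{q_1}$.

Given $W=W_1\perp W_0$ with $\dim W_1=2c$, we define an element $y_c\in\Omega(W)$ of order $3$ which is trivial on $W_0$.
In the linear and unitary cases it acts on $W_1$ as $c$ copies of $y_0$.
In the other cases $c$ is even, $W_1$ is a sum of two totally singular $c$-spaces, and $y_c$ acts as $c/2$ copies of $y_0$ on one of them and contragrediently on the other.

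The element $y_c$ is inverted in $I(W_1)$.
We always have $W_0\ne0$, and $\dim W_0\ge2$ in the orthogonal case.
Hence $I(W_0)$ covers $I(W)/\Omega(W)$, and $y_c$ is real in $\Omega(W)$.
Up to a power of $p$, which is $1$ if $p\ne3$, we have
\begin{equation}\label{eq:cent}
  \abs{C_{I(W)}(y_c)}=\abs{A_c}\,\abs{I(W_0)},
\end{equation}
where $A_c$ is as follows.
\begin{center}
\begin{tabular}{l|ccc}
 & linear, unitary & symplectic & orthogonal\\ \hline
$p\ne3$ & $\GL^\epsilon_c(q)^2$ or $\GL_c(q^2)$ & $\GL_c^\eta(q)$ & $\GL_c^\eta(q)$\\
$p=3$ & $\GL^\epsilon_c(q)$ & $\mathrm{O}^{\pm}_c(q)$ & $\Sp_c(q)$
\end{tabular}
\end{center}
If $c\le2$, every prime dividing $\abs{A_c}$ divides $q(q^4-1)$.

The next lemma allows us to work in bounded dimension.

\begin{lemma}\label{lem:reduce}
Let $r\ge7$ be a prime not dividing $q(q^4-1)$.
Let $V=W\perp U$, where $U$ is a possibly empty orthogonal sum of nondegenerate $4$-spaces, of minus type in the orthogonal case.
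If $\abs{y_c^{I(W)}}_r$ is not a square for some $c$, then $S$ has a stable witness.
\end{lemma}
\begin{proof}
Let $\ell$ be an odd prime dividing $q_1^2+1$.
Then $\ell$ divides $q^2+1$, so $\ell\notin\{3,p,r\}$.
The groups $\SL_2(q_1^2)\le\Sp_4(q_1)\le\SL_4^\epsilon(q_1)$ and $\Omega_4^-(q_1)\cong\PSL_2(q_1^2)$ contain real elements of order $\ell$.
These have no nonzero fixed vectors, as $q_1$ has order $4$ modulo $\ell$.
Let $s$ act as such an element on each summand of $U$ and trivially on $W$.
Then $s$ and $sy_c$ are real in $\Omega(V)$, have odd order prime to $r$, and are defined over $\F_{q_1}$.
Since $W$ is the fixed space of $s$ and $\ell\ne3$,
\[ C_{I(V)}(s)=C_{I(U)}(s)\times I(W),\qquad C_{I(V)}(sy_c)=C_{I(U)}(s)\times C_{I(W)}(y_c). \]
Thus the class sizes of $s$ and $sy_c$ in $I(V)$ differ by the factor $\abs{y_c^{I(W)}}$, and the $r$-part of one of them is not a square.
The index $\abs{I(V):\Omega(V)}$ and the order of $Z(\Omega(V))$ are prime to $r$, so these $r$-parts do not change on passing to $S$.
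\end{proof}

A subspace $W$ as in the lemma exists for each of the dimensions $w\equiv n\pmod4$ used below.

\begin{lemma}\label{lem:BCD}
The symplectic groups with $n\ge6$ and the orthogonal groups with $n\ge7$ have stable witnesses.
\end{lemma}
\begin{proof}
The number $q^2-\eta q+1$ is prime to $3$.
By Lemma~\ref{lem:arith}(1) there is a prime $r\ge7$ dividing it to an odd power $a$, and $\eta q$ has order $6$ modulo $r$.
In particular $(q^6-1)_r=r^a$, and $r$ divides $q^i\pm1$ only if $3\mid i$.

Take $w\in\{6,8\}$ in the symplectic case and $w\in\{7,8,9,10\}$ in the orthogonal case.
Whatever the type of $W$, we have $\abs{I(W)}_r=r^a$.
If $w\le9$ take $c=2$.
Then $\dim W_0\le5$, so both factors in~\eqref{eq:cent} are prime to $r$.
If $w=10$ take $c=4$, as we may since the Witt index is at least $4$.
Then $\dim W_0=2$ and $A_4$ is $\GL_4^\eta(q)$ or $\Sp_4(q)$, so again both factors are prime to $r$.
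Hence $\abs{y_c^{I(W)}}_r=r^a$, and Lemma~\ref{lem:reduce} applies.
\end{proof}

\begin{lemma}\label{lem:A}
The simple groups $\PSL_n^\epsilon(q)$ with $n\ge3$ have stable witnesses.
\end{lemma}
\begin{proof}
Put $\Phi=q^2+\epsilon q+1$.
Suppose that a prime $r\ne3$ divides $\Phi$ to an odd power $a$.
Then $\epsilon q$ has order $3$ modulo $r$, and $\abs{\GL^\epsilon_m(q)}_r=r^{a\lfloor m/3\rfloor}$ for $m\le6$.
Take $w\in\{3,4,5,6\}$, with $c=2$ if $w=5$ and $c=1$ otherwise.
By~\eqref{eq:cent} we get $\abs{y_c^{I(W)}}_r=r^a$, and Lemma~\ref{lem:reduce} applies.

If there is no such prime, then by Lemma~\ref{lem:arith}(1) $\Phi$ is three times a square, and $q\equiv\epsilon\pmod3$.
Here $q$ is not a square.
Indeed, $q=q_0^2$ would give $\epsilon=1$ and $\Phi=(q_0^2+q_0+1)(q_0^2-q_0+1)$, a product of two coprime non-squares of which one is prime to $3$.
If $p\ge5$, take $W=V$.
Then $\abs{y_1^S}_p=q^{2n-3}$ is not a square, so $(y_1,p)$ is a stable witness.

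If $p=2$, then $\Phi\equiv3\pmod4$ forces $q=2$, so $S=\PSU_n(2)$ with $n\ge4$.
For $n=4,5$ take $W=V$ and $r=5$; then $\abs{y_1^S}_5=5$.
For $n\ge6$ take $r=7$, $w\in\{6,7,8,9\}$ and $c=2$.
Since $-2$ has order $6$ modulo $7$, we get $\abs{y_2^{I(W)}}_7=7$, and Lemma~\ref{lem:reduce} applies.
\end{proof}

\subsection{Exceptional Groups}

The groups $G_2(2)'\cong\PSU_3(3)$ and ${}^2G_2(3)'\cong\PSL_2(8)$ have been dealt with already.

\begin{lemma}\label{lem:exc}
The exceptional simple groups of Lie type have stable witnesses.
\end{lemma}
\begin{proof}
For $S=\Sz(q)$ we have $q-1\equiv3\pmod4$, so $(q-1)_r$ is not a square for some $r$.
As $f$ is odd, $r\ge7$.
An element $x$ of order $5$ in $\Sz(2)$ is real, and its centralizer in $S$ has order dividing $q^2+1$, by~\cite{Suzuki}.
Thus $\abs{x^S}_r=(q-1)_r$.

For $G_2(q)$ and ${}^2G_2(q)$ let $\Phi=q^2-\eta q+1$, and for the remaining groups let $\Phi=q^4-q^2+1$.
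In both cases $\Phi$ is prime to $3$, so Lemma~\ref{lem:arith}(1) gives a prime $r\ge7$ with $\Phi_r=r^a$ and $a$ odd.
In the second case $q$ has order $12$ modulo $r$.
The order formulas show that $\abs{S}_r=r^a$, except that $\abs{E_8(q)}_r=r^{2a}$.

In ${}^2G_2(q)$ the nontrivial central elements of the Sylow $3$-subgroups form one class, with centralizer of order $q^3$, by~\cite{Ward}.
In ${}^2F_4(q)$ the elements of order $3$ form one class, with centralizer $\SU_3(q)$, by~\cite{Shinoda}.
These classes are real and are fixed by $\Aut(S)$, and their sizes have $r$-part $r^a$.

In the other groups let $x$ be the element $y_0$ of a long root subgroup $\SL_2(p)$.
Let $J$ be the subsystem subgroup given by the roots orthogonal to this long root $\alpha$:
\begin{center}
\begin{tabular}{c|cccccc}
$S$ & $G_2(q)$ & ${}^3D_4(q)$ & $F_4(q)$ & $E_6^\epsilon(q)$ & $E_7(q)$ & $E_8(q)$\\ \hline
$J$ & $A_1(q)$ & $A_1(q^3)$ & $C_3(q)$ & $A_5^\epsilon(q)$ & $D_6(q)$ & $E_7(q)$\\
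$\abs{J}_r$ & $1$ & $1$ & $1$ & $1$ & $1$ & $r^a$
\end{tabular}
\end{center}
If $p\ne3$, then $x$ is real and semisimple.
A root $\beta$ takes the value $\omega^{\angles{\beta,\alpha^\vee}}$ on $x$, where $\omega$ is a primitive cube root of unity and $\abs{\angles{\beta,\alpha^\vee}}\le2$.
So the roots trivial on $x$ are those of $J$, and $\abs{C_S(x)}_r=(q-\eta)_r\abs{J}_r=\abs{J}_r$.
If $p=3$, then $x$ is a long root element.
These elements form a single class, so $x$ is real, and the reductive part of its centralizer has the type of $J$.
In either case $\abs{x^S}_r=r^a$.
\end{proof}

By the classification of the finite simple groups, Lemmas~\ref{lem:alt}, \ref{lem:small}, \ref{lem:BCD}, \ref{lem:A} and~\ref{lem:exc} give the following.

\begin{theorem}\label{thm:simple}
Every nonabelian simple group has a stable witness.
\end{theorem}

\section{Nilpotency of Weakly Transposable Groups}

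We can now prove the two theorems of the introduction.

\begin{proof}[Proof of Theorem~\ref{thm:solvable}]
We show by induction on $\abs{G}$ that a non-solvable group $G$ has a witness.
Let $N$ be a minimal normal subgroup of $G$.
If $N$ is nonabelian, apply Theorem~\ref{thm:simple} and Proposition~\ref{prop:socle}.
Otherwise $G/N$ is non-solvable, so it has a witness, and Proposition~\ref{prop:lift} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nilpotent}]
Let $G$ be weakly transposable.
Its class sizes are squares, so it is solvable by Theorem~\ref{thm:solvable}.
If $\class\subseteq O_p(G)$, then $\sqrt{\abs{\class}}$ is a character degree of a $p$-group, and hence a power of $p$.
By Lemma~\ref{lem:hypercenter}, $G$ is nilpotent.

Conversely, let $G$ be nilpotent with square class sizes.
Both $\class$ and $\angles{\class}$ decompose as direct products over the Sylow subgroups, so we may assume that $G$ is a $p$-group and $\class\ne\{1\}$.
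Then $\abs{\class}=p^{2a}$ and $\abs{\angles{\class}}=p^m$ with $m\ge2a+1$.
The direct product of an extraspecial group of order $p^{2a+1}$ (a cyclic group if $a=0$) with a cyclic group of order $p^{m-2a-1}$ has an irreducible character of degree $p^a$.
\end{proof}

The orders $\abs{\angles{\class}}$ can be traded for an integrality condition, which again makes no reference to a group $G^T$.

\begin{corollary}\label{cor:integral}
If the class sizes of $G$ are squares and the numbers~\eqref{eq:table} are algebraic integers, then $G$ is nilpotent.
\end{corollary}
\begin{proof}
By Theorem~\ref{thm:solvable}, $G$ is solvable.
Let $N=O_p(G)$ and $x\in\class\subseteq N$.
On a module affording $\theta\in\Irr(N)$ the class sum of $\class$ acts as the scalar $\omega_\theta=\abs{\class}\chi(x)/\chi(1)$, where $\chi\in\Irr(G)$ lies over $\theta$.
Expressing the class sum through the central idempotents of $\mathbb{C}N$ and comparing coefficients of $x$ gives
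\[ \abs{N}=\sum_{\theta\in\Irr(N)}\theta(1)\overline{\theta(x)}\,\omega_\theta. \]
Each $\omega_\theta/\sqrt{\abs{\class}}$ is an algebraic integer, so $\sqrt{\abs{\class}}$ divides $\abs{N}$.
Now apply Lemma~\ref{lem:hypercenter}.
\end{proof}

We turn to the B-condition, for which we need two known formulas.
Cossey, Hawkes and Mann~\cite{CHM} proved that $\abs{Z_\infty(G)}_p$ is the $p$-part of the sum of those class sizes which are powers of $p$.
Dually, Cossey and Hawkes~\cite{CH} proved that $\abs{G:\gamma_\infty(G)}_p$ is the $p$-part of the sum of those $\chi(1)^2$ which are powers of $p$.
Once solvability is known, the rest of the next result follows easily from these and from a similar count.

\begin{proposition}\label{prop:B}
A group $G$ satisfying the B-condition is solvable.
It is nilpotent if it has a Sylow tower, or if $Z(G)\cap\gamma_\infty(G)=1$.
In particular it is nilpotent if it is supersolvable or metabelian.
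\end{proposition}
\begin{proof}
Solvability follows from Theorem~\ref{thm:solvable}.

Let $P$ be a normal Sylow $p$-subgroup of $G$.
The classes of $p'$-size are those in $C_G(P)$, and the characters of $p'$-degree are those of $G/P'$.
So the B-condition gives $\abs{C_G(P)}=\abs{G:P'}$.
Thus $C_G(P)$ has $p$-power index, and $G=P\times L$ for some $L$.
For each $m$ prime to $p$, add up the class sizes of $G$ with $p'$-part $m$, and likewise the squared degrees.
The two sums are $m\abs{P}$ times the multiplicity of $m$ among the class sizes of $L$ and among its squared degrees, respectively.
Hence $L$ satisfies the B-condition, and the claim about Sylow towers follows by induction.

Put $A=\gamma_\infty(G)$.
The two formulas above give $\abs{Z_\infty(G)}=\abs{G:A}$.
If $Z(G)\cap A=1$, then $Z_\infty(G)\cap A=1$, so $G=Z_\infty(G)\times A$.
Then $A=[A,G]=A'$, and $A=1$ by solvability.

Finally suppose that $A$ is abelian.
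Let $B=O_p(A)$ and let $M/A$ be the Hall $p'$-subgroup of $G/A$.
By coprime action $B=C_B(M)\times[B,M]$.
Since $G$ acts on the first factor as a $p$-group and $B=[B,G]$, this factor is trivial.
Hence $Z(G)\cap A=1$.
\end{proof}

\section{Examples of Weakly Transposable Groups}

We begin with a group to which our theorems apply and Theorem~\ref{thm:AHO} does not.
Let $G$ be the group of upper unitriangular $3\times3$ matrices over $\F_{p^2}$.
It has order $p^6$ and class sizes $1$ and $p^2$, so it is weakly transposable.
Every value $\chi(x)/\chi(1)$ is zero or a root of unity, so it also satisfies the hypothesis of Corollary~\ref{cor:integral}.
It has $p^4$ linear characters and some characters of degree $p^2$.
A group $G^T$ would therefore have a center of index $p^2$ and a class of size $p^4$, which is impossible.

Weakly transposable groups are in fact plentiful, and no property which passes to subgroups can be added to nilpotency in Theorem~\ref{thm:nilpotent}.

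\begin{proposition}
A group is isomorphic to a subgroup of a weakly transposable group if and only if it is nilpotent.
\end{proposition}
\begin{proof}
Necessity follows from Theorem~\ref{thm:nilpotent}.
For sufficiency we may, by taking direct products, consider a $p$-group.
It embeds in a group $1+\mathfrak{n}$, where $\mathfrak{n}$ is the algebra of strictly upper triangular matrices of some size over $\F_{p^2}$.
The centralizer of $1+x$ in this group is $1+C_{\mathfrak{n}}(x)$, and $C_{\mathfrak{n}}(x)$ is an $\F_{p^2}$-subspace.
So the class sizes are squares, and $1+\mathfrak{n}$ is weakly transposable by Theorem~\ref{thm:nilpotent}.
\end{proof}

The proof of nilpotency used two facts: the class sizes are squares, and the classes in $O_p(G)$ have $p$-power size.
Neither is sufficient alone.
The second holds trivially in every nonabelian simple group.
The first holds in the Frobenius group $\F_9\rtimes C_4$, whose class sizes are $1,4,4,9,9,9$.
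Thus ``solvable'' cannot be replaced by ``nilpotent'' in Theorem~\ref{thm:solvable}.

This Frobenius group has squared degrees $1,1,1,1,16,16$, so it does not satisfy the B-condition.
A non-nilpotent group which does, if there is one, must by Proposition~\ref{prop:B} be solvable, have no Sylow tower, and have a nontrivial central element in $\gamma_\infty(G)$.

\begin{thebibliography}{CCNPW85}

\bibitem[And13]{Andrus}
I.~Andrus, \emph{Transposable character tables}, Ph.D. thesis, Central European University, Budapest, 2013.

\bibitem[AHO12]{AHO}
I.~Andrus, P.~Heged\H us and T.~Okuyama, \emph{Transposable character tables, dual groups}, arXiv:1212.6380.

\bibitem[Ban93]{Bannai}
E.~Bannai, \emph{Association schemes and fusion algebras (an introduction)}, J. Algebraic Combin. \textbf{2} (1993), 327--344.

\bibitem[CC11]{CC}
A.~R. Camina and R.~D. Camina, \emph{The influence of conjugacy class sizes on the structure of finite groups: a survey}, Asian-Eur. J. Math. \textbf{4} (2011), 559--588.

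\bibitem[ChH90]{ChH}
D.~Chillag and M.~Herzog, \emph{On the length of the conjugacy classes of finite groups}, J. Algebra \textbf{131} (1990), 110--125.

\bibitem[CCNPW85]{Atlas}
J.~H. Conway, R.~T. Curtis, S.~P. Norton, R.~A. Parker and R.~A. Wilson, \emph{Atlas of finite groups}, Oxford University Press, 1985.

\bibitem[CoH93]{CH}
J.~Cossey and T.~Hawkes, \emph{Computing the order of the nilpotent residual of a finite group from knowledge of its group algebra}, Arch. Math. (Basel) \textbf{60} (1993), 115--120.

\bibitem[CHM92]{CHM}
J.~Cossey, T.~Hawkes and A.~Mann, \emph{A criterion for a group to be nilpotent}, Bull. London Math. Soc. \textbf{24} (1992), 267--270.

\bibitem[GL99]{GL}
S.~M. Gagola, Jr. and M.~L. Lewis, \emph{A character theoretic condition characterizing nilpotent groups}, Comm. Algebra \textbf{27} (1999), 1053--1056.

\bibitem[GLS98]{GLS}
D.~Gorenstein, R.~Lyons and R.~Solomon, \emph{The classification of the finite simple groups, Number~3}, Math. Surveys Monogr. 40.3, Amer. Math. Soc., 1998.

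\bibitem[GNT11]{GNT}
R.~M. Guralnick, G.~Navarro and P.~H. Tiep, \emph{Real class sizes and real character degrees}, Math. Proc. Cambridge Philos. Soc. \textbf{150} (2011), 47--71.

\bibitem[Han96]{Hanaki}
A.~Hanaki, \emph{A condition on lengths of conjugacy classes and character degrees}, Osaka J. Math. \textbf{33} (1996), 207--216.

\bibitem[HO97]{HO}
A.~Hanaki and T.~Okuyama, \emph{Groups with some combinatorial properties}, Osaka J. Math. \textbf{34} (1997), 337--356.

\bibitem[LS12]{LS}
M.~W. Liebeck and G.~M. Seitz, \emph{Unipotent and nilpotent classes in simple algebraic groups and Lie algebras}, Math. Surveys Monogr. 180, Amer. Math. Soc., 2012.

\bibitem[Shi75]{Shinoda}
K.~Shinoda, \emph{The conjugacy classes of the finite Ree groups of type $(F_4)$}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. \textbf{22} (1975), 1--15.

\bibitem[Suz62]{Suzuki}
M.~Suzuki, \emph{On a class of doubly transitive groups}, Ann. of Math. (2) \textbf{75} (1962), 105--145.

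\bibitem[TV13]{TV}
H.~P. Tong-Viet, \emph{Groups with some arithmetic conditions on real class sizes}, arXiv:1306.6369.

\bibitem[Wal63]{Wall}
G.~E. Wall, \emph{On the conjugacy classes in the unitary, symplectic and orthogonal groups}, J. Austral. Math. Soc. \textbf{3} (1963), 1--62.

\bibitem[War66]{Ward}
H.~N. Ward, \emph{On Ree's series of simple groups}, Trans. Amer. Math. Soc. \textbf{121} (1966), 62--89.

\end{thebibliography}

\end{document}
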